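\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Zh}{\widehat{Z}}

\title{$A_2$-Planar Algebras from Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Evans and Pugh that an $SU(3)$
$\mathcal{ADE}$ graph with a flat connection yields a flat
$A_2$-$C^{\ast}$-planar algebra describing its subfactor double complex.
Tangles act by a state sum weighted by Euler characteristics, so there are no
isotopies to check. The theorem then rests on one extension statement, which we
prove by using the trivalent vertex twice.
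\end{abstract}

\section{Introduction}

An Ocneanu cell system on an $SU(3)$ $\mathcal{ADE}$ graph $\G$ determines a
connection, and hence a double complex $(B_{i,j})$ of finite-dimensional algebras
whose rows converge to a Jones tower $N\subset M\subset M_1\subset\cdots$
\cite{EK94,EP0}. To describe such double complexes, Evans and Pugh introduced
$A_2$-planar algebras, whose tangles may contain Kuperberg's trivalent vertices.
Their main theorem \cite[Theorem 6.4]{EP1} concerns a flat connection. It says
that the loops at the distinguished vertex $\ast$ then form a flat
$A_2$-$C^{\ast}$-planar algebra containing the $B_{i,j}$, in which the Hecke
operators, Jones projections, inclusions, conditional expectations and trace are
all given by tangles.

The original proof cuts a tangle into horizontal strips and shows that the
resulting operator does not depend on the cutting. This takes separate checks for
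cups and caps, for trivalent vertices, for moving these past a box, for
exchanging two boxes, and for rotating a box through $2\pi$. The conditional
expectations are then identified by a commuting square computation and Ocneanu's
compactness argument.

Our aim is a proof which needs none of these steps. In Section \ref{sec:sum} we
let tangles act on functions on \emph{all} loops of $\G$, by a formula involving
only the topology of the regions. In Section \ref{sec:flat} we show that each
function on the loops at $\ast$ has exactly one extension over which strings can
be pulled. The action of a tangle is then: extend, apply the formula, restrict.

The result is Theorem \ref{thm:main}, which has the hypotheses, the conclusions
and the action of tangles of the original. Besides the Perron--Frobenius theorem
and elementary facts about traces, we quote only the Reidemeister moves for
Kuperberg's crossing. No lemma of \cite{EP1} is used.

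\section{Preliminaries}

\subsection{Background on graph planar algebras and flat fields}

The general strategy is borrowed from the bipartite theory. Graph planar algebras
are due to Jones \cite{Jon00}, and their oriented versions with cells appear in
\cite{EP2,CE}. Combinatorial formulas for the action of tangles are known, see
\cite{Jon19} and the discussion in \cite{Lim}, and Euler characteristic weights
are familiar from Turaev's shadows \cite{Tur}. Flat fields and their parallel
transport are Ocneanu's \cite{Ocn}, \cite[Chapter 11]{EK98}. The closest earlier
work is the fact that the flat elements for a biunitary connection form a planar
subalgebra of a bipartite graph planar algebra, see \cite{Jon99} and the account
by Morrison and Peters \cite{MP}. The first half of Lemma \ref{lem:comm} is a
variant of Wenzl's estimate for relative commutants \cite{Wen}.

The bipartite theory deals with alternating strings, and so with the column
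$B_{i,0}$ alone. It also makes use of Jones projections in the horizontal
direction, and the rows of our double complex are not obtained by basic
constructions. What we add is Proposition \ref{prop:ext}, where the trivalent
vertex overcomes both difficulties, and the short derivation from it of the full
theorem.

One could also approach the theorem categorically. One would pass from cells to
a module category \cite{CE}, from flatness to commutativity of a Frobenius
algebra \cite{Kaw,LMWW}, from there to a tensor category of modules \cite{KO},
and finally to its diagram calculus, keeping track of the $\mathbb{Z}_3$-grading
and of the path bases. None of that theory is needed here.

\subsection{$A_2$-planar algebras}

We recall the definitions of \cite{EP1}. Fix $n\geq4$, and put $q=e^{i\pi/n}$,
$[2]=q+q^{-1}$ and $\alpha=[3]=[2]^2-1$. The \textbf{charge} of a sign string
$\sigma$ is the number of its minus signs less the number of its plus signs.
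Reading $\sigma$ backwards and changing every sign gives $\sigma^{\ast}$.

An \textbf{$A_2$-tangle} is a disc with finitely many inner discs and a system of
disjoint oriented strings. A string is closed, or else each of its ends is on a
boundary circle or at a trivalent vertex. The strings at a vertex are all
incoming or all outgoing. Each circle has a marked segment. Going clockwise from
it, we write $-$ for a string pointing towards the inside of the circle and $+$
otherwise. This gives the \textbf{pattern} of the circle, whose charge must be
divisible by 3. Tangles are composed by insertion into inner discs. Their linear
combinations are taken modulo orientation-preserving diffeomorphisms and
Kuperberg's relations:
\begin{itemize}
\item[K1:] an empty closed loop equals $\alpha$;
\item[K2:] a digon equals $[2]$ times a string;
\item[K3:] a square equals the sum of the two planar pairings of its four legs.
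\end{itemize}
A \textbf{web} is a tangle without inner discs. The adjoint $T^{\ast}$ is the
mirror image of $T$ with all strings reversed, extended conjugate-linearly. In
\cite{EP1} the regions are also coloured by $\mathbb{Z}_3$. As in the theorem
proved there, we use the same space for all three colours and our action ignores
them, so we omit them.

We write $T:\sigma'\to\sigma$ for a tangle of pattern $\sigma\sigma'^{\ast}$ drawn
in a rectangle with its left side marked. Here $\sigma$ is on the top and
$\sigma'$ on the bottom, both read from left to right, with $-$ for a downward
string. Then $ST$ is $S$ above $T$, and $S\otimes T$ is $S$ to the left of $T$.
Vertical strings are denoted by $\one_\sigma$, and $\one_l$ means $\one_{-^l}$.

Let $Y:(--)\to(+)$ be the outgoing trivalent vertex and $U=Y^{\ast}Y$. The
\textbf{crossing} of two downward strings is
\[
c=q^{2/3}\one_2-q^{-1/3}U,
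\]
drawn with the string from top left to bottom right on top. The opposite crossing
is $c^{\ast}$, and all other crossings are rotations of these two. We quote the
following consequence of K1--K3 from \cite{Kup94,Kup96}.
\begin{itemize}
\item[(R)] \emph{The second Reidemeister move holds for all orientations, and a
string may be slid over or under a trivalent vertex.}
\end{itemize}
Let $c_\sigma:(\sigma-)\to(-\sigma)$ be the picture in which one downward string
passes over the strings $\sigma$. Thus $c_-=c$ and
$c_{\sigma\sigma'}=(c_\sigma\otimes\one_{\sigma'})(\one_\sigma\otimes c_{\sigma'})$,
and $c_\sigma^{\ast}=c_\sigma^{-1}$ by (R).

\begin{Def}
An \textbf{$A_2$-planar algebra} is a family of vector spaces $P_\sigma$, indexed
by patterns, with $\dim P_\varnothing=1$, on which tangles act by multilinear
maps $Z(T)$ respecting composition and K1--K3. It is \textbf{flat} if pulling a
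string over an inner disc never changes $Z(T)$. It is an
\textbf{$A_2$-$C^{\ast}$-planar algebra} if the $P_\sigma$ are finite-dimensional,
there is an involution $P_\sigma\to P_{\sigma^{\ast}}$ with
$Z(T)(x_1,\dots,x_m)^{\ast}=Z(T^{\ast})(x_1^{\ast},\dots,x_m^{\ast})$, and the
closed tangle pairing $x^{\ast}$ with $x$ has positive value for all $x\neq0$.
\end{Def}
The last condition includes non-degeneracy, since it provides a closed labelled
tangle which detects $x$.

\subsection{The double complex}

We use only the following properties of an $\mathcal{ADE}$ graph $\G$ with a cell
system. It is finite and strongly connected. Its adjacency matrix $\Delta$ has a
positive vector $\phi$ with $\Delta\phi=\Delta^T\phi=\alpha\phi$, normalized by
$\phi_\ast=1$. The cells are a cyclically invariant function $W$ on closed paths
of length three which satisfies Ocneanu's two equations \cite{EP0}. The first is
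\begin{equation}\label{eq:I}
\sum_{\mu,\nu}W(\lambda\nu\mu)\overline{W(\lambda'\nu\mu)}
=\delta_{\lambda,\lambda'}\,[2]\,\phi_a\phi_b
\end{equation}
for edges $\lambda,\lambda':a\to b$. The second, for edges $\lambda_1:a\to b$,
$\lambda_2:a'\to b$, $\lambda_3:a'\to b'$ and $\lambda_4:a\to b'$, is
\begin{multline}\label{eq:II}
\sum_{\mu,\mu',\nu,\nu'}\phi_{r(\nu)}^{-1}\,
W(\lambda_1\nu\mu)\overline{W(\lambda_2\nu\mu')}\,
W(\lambda_3\nu'\mu')\overline{W(\lambda_4\nu'\mu)}\\
=\delta_{\lambda_1,\lambda_2}\delta_{\lambda_3,\lambda_4}\,\phi_a\phi_b\phi_{b'}
+\delta_{\lambda_1,\lambda_4}\delta_{\lambda_2,\lambda_3}\,\phi_a\phi_{a'}\phi_b .
\end{multline}
Here $s$ and $r$ denote source and range.

A path of pattern $\sigma$ follows an edge forwards at each $-$ and backwards at
each $+$. The reverse of a path $\gamma$ is $\widetilde\gamma$. The paths of
pattern $\sigma$ form an orthonormal basis of a Hilbert space
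$H_\sigma=\bigoplus_{a,b}H_\sigma(a,b)$, graded by endpoints. All operators
between these spaces will preserve both endpoints, and $\otimes$ refers to
concatenation of paths. The spaces of the planar algebra will be
\[
P_\sigma=H_\sigma(\ast,\ast),
\]
which we also regard as the functions on loops of pattern $\sigma$ at $\ast$.

The Hecke operator $\mathcal{U}$ on $H_{--}$ and the \textbf{connection}
$X_\pm:H_{\pm-}\to H_{-\pm}$ are
\begin{align}
\langle\rho_1\rho_2|\,\mathcal{U}\,|\rho_3\rho_4\rangle
&=\frac{1}{\phi_{s(\rho_1)}\phi_{r(\rho_2)}}\sum_\lambda
\overline{W(\lambda\rho_1\rho_2)}\,W(\lambda\rho_3\rho_4),\label{eq:U}\\
X_-&=q^{2/3}-q^{-1/3}\,\mathcal{U},\nonumber\\
\langle\rho_1\widetilde\rho_2|X_+|\widetilde\rho_3\rho_4\rangle
&=\sqrt{\frac{\phi_{s(\rho_3)}\phi_{r(\rho_2)}}{\phi_{r(\rho_3)}\phi_{s(\rho_2)}}}\;
\overline{\langle\rho_4\rho_2|X_-|\rho_3\rho_1\rangle}.\label{eq:X}
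\end{align}
The opposite convention for rows and columns in (\ref{eq:U}) merely replaces $W$
by the cell system $\overline W$.

Let $\tau_i=-+-\cdots$ be the alternating string of length $i$, and let
$\pi_{ij}=-^j\tau_i$. Then
\[
B_{i,j}=\bigoplus_v\End\big(H_{\pi_{ij}}(\ast,v)\big),\qquad
\tr(x)=\alpha^{-i-j}\sum_\gamma\phi_{r(\gamma)}\langle\gamma|x|\gamma\rangle .
\]
The inclusion $B_{i,j}\subset B_{i+1,j}$ is $x\mapsto x\otimes\one$. For
$B_{i,j}\subset B_{i,j+1}$ we form $x\otimes\one_-$ and move the new step to
position $j+1$ by conjugating with $i$ copies of $X_\pm$. Both inclusions preserve
$\tr$. Write $M_{i-1}$ for the von Neumann algebra generated by $\bigcup_jB_{i,j}$
in the representation given by $\tr$, with $N=M_{-1}$ and $M=M_0$, and write $E$
for trace-preserving conditional expectations.

The operators $U_{-k}\in B_{i,j}$ act by $\mathcal{U}$ on the pairs of adjacent
minus signs of $\pi_{ij}$, that is, on steps $j-k$ and $j-k+1$. The Jones
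projection $e_l$ acts on steps $l$ and $l+1$ of $\tau_i$, with non-zero entries
\[
\langle\rho\widetilde\rho\,|e_l|\lambda\widetilde\lambda\rangle
=\alpha^{-1}\phi_{s(\rho)}^{-1}\sqrt{\phi_{r(\rho)}\phi_{r(\lambda)}},
\qquad s(\rho)=s(\lambda).
\]

\begin{Def}
The connection is \textbf{flat} if $B_{k,0}$ and $B_{0,l}$ commute in $B_{k,l}$
for all $k,l$.
\end{Def}

We may assume that $\G$ is three-colourable, so that every edge raises a
$\mathbb{Z}_3$-valued colour by one. If it is not, it has a closed directed path
of length prime to 3. Its three-fold cover, with edges
$(s(\lambda),m)\to(r(\lambda),m+1)$ for $m\in\mathbb{Z}_3$, is then strongly
connected, and $\phi$ and $W$ lift to it. Paths from $\ast$ lift uniquely, and a
loop whose charge is divisible by 3 lifts to a loop. So passing to the cover
changes neither the $P_\sigma$ nor the double complex.

By (\ref{eq:I}) there are closed paths of length three, so $\G$ now has period
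exactly three. The Perron--Frobenius theorem then shows that $N$ is a factor, and
that $\alpha^{-j}(\Delta^j)_{\ast\ast}$ has a positive limit as $j\to\infty$
through multiples of 3.

\section{A state sum for $A_2$-tangles}\label{sec:sum}

A \textbf{field} of pattern $\sigma$ is a complex function $g$ on the loops of
pattern $\sigma$, with arbitrary base point. Its adjoint is
$g^{\ast}(\ell)=\overline{g(\widetilde\ell)}$, and its restriction to the loops at
$\ast$ is $g_\ast\in P_\sigma$. We identify a field of pattern
$\sigma\sigma'^{\ast}$ with an operator $H_{\sigma'}\to H_\sigma$ by
\begin{equation}\label{eq:op}
\langle\gamma|g|\eta\rangle=(\phi_{s(\gamma)}\phi_{r(\gamma)})^{-1/2}\,
g(\gamma\widetilde\eta).
\end{equation}
Then $g_\ast$ corresponds to the restriction of the operator to paths from
$\ast$. In particular (\ref{eq:op}) identifies
$P_{i,j}:=P_{\pi_{ij}\pi_{ij}^{\ast}}$ with $B_{i,j}$.

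Given a tangle $T$, remove its inner discs and a small disc around each trivalent
vertex, and cut along the strings. The pieces are the \textbf{regions}. They are
surfaces with corners, each end of a string producing two corners. The Euler
measure of a region is
\[
\varepsilon(R)=\chi(R)-\tfrac14\,\#\{\text{corners of }R\}.
\]
A \textbf{state} $\xi$ assigns a vertex of $\G$ to each region and an edge to each
string. When a string is drawn pointing downwards, its edge must run from the
vertex on its left to the vertex on its right. A state gives a loop $\xi_0$ on the
outer circle and a loop $\xi_k$ on the $k$-th inner circle, read clockwise from
the marked segments. It also gives a closed path of length three around each
trivalent vertex. Let $W(\xi)$ be the product of the cells of these paths,
conjugated at incoming vertices. For fields $g_1,\dots,g_m$ define
\begin{equation}\label{eq:sum}
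\Zh(T)(g_1,\dots,g_m)(\ell)=\sum_{\xi:\ \xi_0=\ell}W(\xi)
\prod_R\phi_{\xi(R)}^{\,\varepsilon(R)}\prod_{k=1}^m g_k(\xi_k).
\end{equation}

\begin{Lemma}\label{lem:sum}
The map $\Zh(T)$ depends only on the diffeomorphism class of $T$. It respects
composition, adjoints and K1--K3, and identity tangles act as the identity. Under
(\ref{eq:op}), stacking of rectangles is the product of operators and
juxtaposition is $\otimes$.
\end{Lemma}
\emph{Proof:}
Everything in (\ref{eq:sum}) is invariant under diffeomorphisms. The Euler measure
is additive: gluing along an arc lowers $\chi$ by one and destroys four corners,
and gluing along a circle changes neither. A state of a glued picture is a pair of
states which agree along the cut, so $\Zh$ respects composition. The factor in
(\ref{eq:op}) is exactly the effect of counting the four corners of the rectangle
in $\varepsilon$. The same additivity therefore gives the last assertion.

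The regions of an identity tangle are quadrilaterals or an annulus, and have
$\varepsilon=0$. The tangles $T$ and $T^{\ast}$ have the same states, with
boundary loops reversed and $W(\xi)$ conjugated.

It suffices to check K1--K3 in a disc. There K1 reads
$\Delta\phi=\Delta^T\phi=\alpha\phi$. A digon has $\varepsilon=0$ inside and
$-\frac12$ on each side, while a single string has $\frac12$ on each side. So K2
is (\ref{eq:I}) divided by $(\phi_a\phi_b)^{1/2}$. A square has $\varepsilon=-1$
inside and $-\frac12$ on its four sides, while each pairing has regions with
$\varepsilon=\frac12,0,\frac12$. So K3 is (\ref{eq:II}) divided by
$(\phi_a\phi_{a'}\phi_b\phi_{b'})^{1/2}$.
\hfill$\Box$

\medskip
We now use the same symbol for a picture and its operator. Counting corners gives
the entries of a cup and of $Y$:
\begin{equation}\label{eq:entries}
\langle\rho\widetilde\rho\,|\cup|s(\rho)\rangle
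=\sqrt{\frac{\phi_{r(\rho)}}{\phi_{s(\rho)}}},\qquad
\langle\widetilde\lambda|Y|\rho_3\rho_4\rangle
=\frac{W(\lambda\rho_3\rho_4)}{\sqrt{\phi_{s(\rho_3)}\phi_{r(\rho_4)}}}.
\end{equation}
Hence $U=\mathcal{U}$ and $c_-=X_-$. The crossing $c_+$ is $c^{\ast}$ with its
marked segment moved by one place. So the two are the same field up to a cyclic
shift of loops, and converting with (\ref{eq:op}) gives (\ref{eq:X}), that is,
$c_+=X_+$. The connection is therefore unitary by (R), and the inclusion
$B_{i,j}\subset B_{i,j+1}$ is
\begin{equation}\label{eq:incl}
x\mapsto(\one_j\otimes c_{\tau_i})(x\otimes\one_-)(\one_j\otimes c_{\tau_i})^{\ast}.
\end{equation}

Let $\Tr_R$ and $\Tr_L$ be the tangles which close the last string of a box round
the right and the first string round the left. By (\ref{eq:entries}),
\begin{equation}\label{eq:ptr}
\langle\gamma|\Tr_R(g)|\eta\rangle
=\sum_\rho\frac{\phi_{r(\rho)}}{\phi_{s(\rho)}}\,\langle\gamma\rho|g|\eta\rho\rangle .
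\end{equation}

\section{Flat fields}\label{sec:flat}

\begin{Def}
A field $g:H_{\sigma'}\to H_\sigma$ is \textbf{flat} if
\begin{equation}\label{eq:flat}
c_\sigma(g\otimes\one_-)=(\one_-\otimes g)\,c_{\sigma'}.
\end{equation}
\end{Def}
This says that a string can be pulled over a disc labelled by $g$. By (R), it does
not matter how the legs are divided between top and bottom. With all legs on top,
(\ref{eq:flat}) is equivalent to $g\otimes\one_-=c_\sigma^{-1}(\one_-\otimes g)$,
which is the same move with the string running the other way past the marked
segment. So strings of both orientations can be pulled over a flat field.

\begin{Lemma}\label{lem:closed}
If $g_1,\dots,g_m$ are flat, then so are $g_1^{\ast}$ and $\Zh(T)(g_1,\dots,g_m)$.
\end{Lemma}
\emph{Proof:}
Condition (\ref{eq:flat}) is preserved by products and by $\otimes$, and by
adjoints because the $c_\sigma$ are unitary. It holds for vertical strings, cups,
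caps and trivalent vertices by (R). Every labelled tangle can be built from these
and its labels.
\hfill$\Box$

\medskip
From now on the connection is assumed to be flat.

\begin{Prop}\label{prop:ext}
Every $x\in P_\sigma$ is the restriction of a unique flat field $\widehat x$.
\end{Prop}
\emph{Proof:}

\noindent\emph{Uniqueness:}
Let $g:H_\varnothing\to H_\sigma$ be flat. Applying (\ref{eq:flat}) to an edge
$\lambda:a\to b$ gives $c_\sigma(ga\otimes\lambda)=\lambda\otimes gb$, so the
vectors $ga$ and $gb$ have the same norm. As $\G$ is connected, $g_\ast=0$ implies
$g=0$.

\medskip\noindent\emph{Existence for $\sigma=(-+)^k$:}
Here $x\in B_{k,0}$. Put $\tau=\tau_k$, let $x^{(l)}$ be the image of $x$ in
$B_{k,l}$, and let $V_l$ be the set of endpoints of directed paths of length $l$
from $\ast$. We have
\[
H_{-^l\tau}(\ast,w)=\bigoplus_{v\in V_l}H_{-^l}(\ast,v)\otimes H_\tau(v,w),
\]
and by hypothesis $x^{(l)}$ commutes with
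$B_{0,l}=\bigoplus_{v}\End(H_{-^l}(\ast,v))$. Hence
\[
x^{(l)}=\bigoplus_{v\in V_l}\one\otimes g^l_v,
\]
where $g_v^l$ is an operator on the paths of pattern $\tau$ starting at $v$.

We claim that $g_v^l$ does not depend on $l$. Let $t:\varnothing\to(---)$ be the
trivalent vertex. Since $t^{\ast}t=[2][3]$, the vector $tv$ is non-zero for every
$v$, and in particular $V_l\subset V_{l+3}$. By (\ref{eq:incl}), $x^{(l+3)}$ is
obtained from $x^{(l)}$ by adding three strings on the right and carrying them
over the strings $\tau$. The vertex $t$ slides over these strings by (R), so
\[
x^{(l+3)}(\one_l\otimes t\otimes\one_\tau)=(\one_l\otimes t\otimes\one_\tau)\,x^{(l)} .
\]
Thus $tv\otimes g_v^{l+3}\eta=tv\otimes g_v^l\eta$ for each $v\in V_l$ and each
path $\eta$ of pattern $\tau$ from $v$, and so $g_v^{l+3}=g_v^l$. The colour of $v$
determines $l$ modulo 3, which proves the claim.

Every vertex lies in some $V_l$. We therefore have a single field $g$ with
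$g_\ast=x$ and $x^{(l)}=\one_l\otimes g$ on paths from $\ast$, for all $l$.
Comparing $x^{(l+1)}$ with $x^{(l)}$ by (\ref{eq:incl}) gives
$\one_-\otimes g=c_\tau(g\otimes\one_-)c_\tau^{\ast}$ on paths starting in $V_l$.
As $l$ is arbitrary, $g$ is flat.

\medskip\noindent\emph{Existence in general:}
A trivalent vertex turns a $+$ into $--$, or a $-$ into $++$. This changes the
charge by $3$ or $-3$, and by K2 it has a left inverse, namely $[2]^{-1}$ times its
adjoint. Using such vertices we make the charge of $\sigma$ zero. Using crossings,
which are invertible, we then make the signs alternate. This gives linear
combinations of webs $u:\sigma\to(-+)^k$ and $u':(-+)^k\to\sigma$ with
$u'u=\one_\sigma$. By the previous case, $ux$ has a flat extension $g$. Then $u'g$
is flat by Lemma \ref{lem:closed}, and $(u'g)_\ast=u'ux=x$.
\hfill$\Box$

\section{The $A_2$-planar algebra of the double complex}

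\subsection{Relative commutants}

We identify each $x\in B_{i,j}=P_{i,j}$ with the flat field $\widehat x$. By
(\ref{eq:incl}) and (\ref{eq:flat}), the image of $x\in B_{i,0}$ in $B_{i,j}$ is
then $\one_j\otimes x$.

\begin{Lemma}\label{lem:comm}
We have $N'\cap M_{i-1}=B_{i,0}$. If $i\geq1$ and $\tau_i=-\tau'$, then
$M'\cap M_{i-1}$ consists of the elements $\one_-\otimes y$, where $y$ is a flat
field on $H_{\tau'}$.
\end{Lemma}
\emph{Proof:}
By hypothesis $B_{i,0}\subset N'$. Let $z\in N'\cap M_{i-1}$ and
$z_j=E_{B_{i,j}}(z)$, where $j$ is a multiple of 3. Let $p_j\in B_{0,j}$ be the
projection onto the paths ending at $\ast$, so that
$p_jB_{i,j}p_j=p_jB_{0,j}\otimes B_{i,0}$. Since $z_j$ commutes with $B_{0,j}$,
there is $x_j\in B_{i,0}$ with $p_jz_j=p_j(\one_j\otimes x_j)$. Now $z-x_j$
commutes with the factor $N$, so $E_N((z-x_j)^{\ast}(z-x_j))$ is a scalar. Hence
\[
\tr(p_j)\,\|z-x_j\|_2^2=\|p_j(z-x_j)\|_2^2=\|p_j(z-z_j)\|_2^2\longrightarrow0 .
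\]
As $\tr(p_j)=\alpha^{-j}(\Delta^j)_{\ast\ast}$ has a positive limit and $B_{i,0}$ is
finite-dimensional, $z\in B_{i,0}$.

The image of $\one_-\otimes y$ in $B_{i,j}$ is $\one_{j+1}\otimes y$, which
commutes with $B_{1,j}$. So $\one_-\otimes y\in M'$. Conversely, an element
$z\in M'\cap M_{i-1}$ lies in $B_{i,0}$ and commutes with $c\in B_{1,1}$:
\[
\one_-\otimes z=(c\otimes\one_{\tau'})(\one_-\otimes z)(c^{\ast}\otimes\one_{\tau'}).
\]
Both sides are flat, so this is an equality of fields. Apply $\Tr_L$. The left side
becomes $\alpha z$. The right side becomes $\one_-\otimes\Tr_L(z)$ after one
second Reidemeister move.
\hfill$\Box$

\subsection{Flat $A_2$-$C^{\ast}$-planar algebra from a flat connection}

For a tangle $T$ and labels $x_k\in P_{\sigma_k}$ we define
\begin{equation}\label{eq:Z}
Z(T)(x_1,\dots,x_m)=\Zh(T)(\widehat x_1,\dots,\widehat x_m)_\ast .
\end{equation}

The following tangles appear in the theorem. The web $W_{-k}$ is $U$ on the two
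strings where $U_{-k}$ acts, and $f_l$ is a cup above a cap on the two strings
where $e_l$ acts. Their other strings are vertical. The tangle $IR^{i,j}_{i+1,j}$
adds a vertical string to the right of its inner disc. The tangle
$IR^{i,j}_{i,j+1}$ adds a downward string with both ends in position $j+1$, which
passes over the strings $\tau_i$ and to the right of the disc.

\begin{Thm}[Evans--Pugh]\label{thm:main}
Let $\G$ be an $SU(3)$ $\mathcal{ADE}$ graph with a cell system whose connection is
flat. Then (\ref{eq:Z}) makes $P=(P_\sigma)$ a flat $A_2$-$C^{\ast}$-planar algebra
with parameter $\alpha=[3]$. Identity tangles act as the identity,
$\dim P_\varnothing=1$ for each of the three colours, and $P_{i,j}\cong B_{i,j}$ as
$\ast$-algebras. The map $Z(T)$ is given by the product of strip operators of
\cite[Section 6.1]{EP1}, for any cutting of $T$ into strips. Moreover, for
$x\in P_{i,j}$:
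\begin{itemize}
\item[$(i)$] $Z(W_{-k})=U_{-k}$;
\item[$(ii)$] $Z(f_l)=\alpha e_l$;
\item[$(iii)$] if $i\geq1$, then
\[
Z\big(\one_{j+1}\otimes\Tr_L^{j+1}(x)\big)=\alpha^{j+1}E_{M'\cap M_{i-1}}(x),\qquad
Z\big(\Tr_R(x)\big)=\alpha E_{M_{i-2}}(x);
\]
\item[$(iv)$] $Z(IR^{i,j}_{i+1,j}(x))$ and $Z(IR^{i,j}_{i,j+1}(x))$ are the images of
$x$ in $B_{i+1,j}$ and $B_{i,j+1}$;
\item[$(v)$] $Z(\Tr_R^{i+j}(x))=\alpha^{i+j}\,\tr(x)$.
\end{itemize}
\end{Thm}
\emph{Proof:}

\noindent\emph{The planar structure:}
By Lemma \ref{lem:closed}, the flat fields are closed under $\Zh$ and under
adjoints. By Proposition \ref{prop:ext}, restriction identifies them with $P$, and
it carries $\Zh$ to $Z$. So $Z$ has all the properties in Lemma \ref{lem:sum}, and
(\ref{eq:op}) is a $\ast$-isomorphism $P_{i,j}\cong B_{i,j}$. Strings can be pulled
over the inner discs because the labels are flat fields. The $P_\sigma$ are
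finite-dimensional and $P_\varnothing=\mathbb{C}$. The closed tangle pairing
$x^{\ast}$ with $x$ has value $\sum_\ell|x(\ell)|^2$. Thus $P$ is a flat
$A_2$-$C^{\ast}$-planar algebra.

It is also spherical. If $T$ is a closed labelled tangle, its flat field is $Z(T)$
times that of the empty tangle, which is $a\mapsto\phi_a$. Capping off the outer
circle raises $\varepsilon$ of the outer region by one. So $Z(T)\sum_a\phi_a^2$ is
the state sum of $T$ on the sphere, which does not depend on the point at infinity.

\medskip\noindent\emph{Strips:}
By Lemma \ref{lem:sum}, $Z(T)$ is the product of the operators of the strips of
$T$, restricted to paths from $\ast$. For cups, caps and forks these are the
Perron--Frobenius and cell weights (\ref{eq:entries}), as in \cite{EP1}. In a strip
containing a box $x$, pull the strings on the left of the box over it. The box then
meets only loops at $\ast$, where $\widehat x$ equals $x$, and the crossings act by
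the connection. This is the rule used for such strips in \cite{EP1}. The final
normalizing factor there is the passage (\ref{eq:op}) between loops and matrix
units.

\medskip\noindent\emph{Properties $(i)$, $(ii)$, $(iv)$, $(v)$:}
The first two follow from (\ref{eq:entries}). Property $(iv)$ is the definition of
the vertical inclusion together with (\ref{eq:incl}). Iterating (\ref{eq:ptr})
gives $(v)$, since $\phi_\ast=1$.

\medskip\noindent\emph{Property $(iii)$:}
For $y\in B_{i-1,j}$, property $(v)$ gives
$\tr(xy)=\alpha^{-1}\tr(\Tr_R(x)\,y)$. By a second Reidemeister move, $\Tr_R$
commutes with the inclusion (\ref{eq:incl}). The identity therefore holds for
$y\in B_{i-1,j'}$ for every $j'\geq j$, and so $\Tr_R(x)=\alpha E_{M_{i-2}}(x)$.

Finally, let $x'=\one_{j+1}\otimes\Tr_L^{j+1}(x)$. By Lemma \ref{lem:comm}, $x'$
lies in $M'\cap M_{i-1}$, and every element of this algebra has the form
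$z=\one_{j+1}\otimes y$ in $B_{i,j}$. Close all the strings of $zx$, and carry the
first $j+1$ of them round the sphere to the left. By $(v)$,
\[
\alpha^{i+j}\,\tr(zx)=\Tr_R^{i-1}\big(y\,\Tr_L^{j+1}(x)\big).
\]
The same holds for $x'$, and $\Tr_L^{j+1}(x')=\alpha^{j+1}\Tr_L^{j+1}(x)$. Hence
$\tr(zx')=\alpha^{j+1}\tr(zx)$ for all such $z$, which says that
$x'=\alpha^{j+1}E_{M'\cap M_{i-1}}(x)$.
\hfill$\Box$

\end{document}
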